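# Exterior powers of the natural sheaf of a hyperplane arrangement: a proof by one change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Everitt and Turner computed the homology of the intersection lattice of a hyperplane arrangement with coefficients in the exterior powers of the natural sheaf. We give a short, self-contained proof of their theorem over any field. Taken together, the exterior powers form a single algebra with relations $e_a\alpha_a=0$. The substitution $e_a\mapsto e_a+c_a\alpha_a$ preserves these relations and adds a Koszul term to the differential, which cancels the contribution of every nonzero flat. The proof uses no deletion–restriction, no induction on arrangements and no spectral sequences.

## 1. The theorem

Let $V$ be a finite-dimensional vector space over a field $k$. Let $H_a=\ker\alpha_a$, for $a\in[n]=\{1,\dots,n\}$ and $n\ge1$, be distinct linear hyperplanes. For $S\subseteq[n]$ put
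$$V_S=\bigcap_{a\in S}H_a,\qquad V_\varnothing=V.$$
These subspaces are the *flats*. Ordered by reverse inclusion, they form the intersection lattice $L$, whose minimum is $V$. Put $P=L\setminus\{V\}$. The arrangement is *essential* if $V_{[n]}=0$, that is, if the $\alpha_a$ span $V^*$. Its characteristic polynomial is
$$\chi(t)=\sum_{X\in L}\mu(V,X)\,t^{\dim X},$$
where $\mu$ is the Möbius function of $L$.

A *sheaf* $G$ assigns a finite-dimensional vector space $G(X)$ to each flat and, functorially, a structure map $G(X)\to G(Y)$ to each inclusion $X\subseteq Y$. The sheaf homology $H_*(P;G)$ is the homology of the complex
$$T_p(G)=\bigoplus_{X_0\subsetneq\dots\subsetneq X_p\ \text{ in }P}G(X_0).$$
Its differential is the alternating sum of the maps that omit one flat, with the structure map applied when $X_0$ is omitted. This is the usual complex computing the derived colimits of $G$ over $P$. The *natural sheaf* is $F(X)=X$, so $(\Lambda^jF)(X)=\Lambda^jX$.

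**Theorem** (Everitt–Turner [5, Theorem 9]). *For an essential arrangement with $\dim V=r$, and all $i,j\ge0$,*
$$
\dim H_i(P;\Lambda^jF)=
\begin{cases}
\dfrac{(-1)^{i+1}}{j!}\,\chi^{(j)}(1) & \text{if } 0<i<r-1 \text{ and } i+j=r-1,\\[2mm]
\dbinom rj-\dfrac{1}{j!}\,\chi^{(j)}(1) & \text{if } i=0 \text{ and } j=r-1,\\[2mm]
\dbinom rj & \text{if } i=0 \text{ and } j<r-1,\\[2mm]
0&\text{otherwise.}
\end{cases}
$$

### Previous work

Folkman [6] computed the homology of geometric lattices with constant coefficients. Lusztig [9] treated the natural sheaf for the arrangement of all hyperplanes over a finite field. Everitt and Turner proved the case $j=1$ for all arrangements in [4], and the general case in [5]. Theirs is the only proof of the general case that I know of, and it is the one cited in the recent paper [8].

The proof in [5] first passes to a complex indexed by subsets of $[n]$, using two spectral sequence arguments (Theorems 1–4 there). The main work is to show that this complex has homology on a single diagonal. That takes:

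- a splitting theorem for sheaves on Boolean lattices (Theorem 5);
- a comparison of two Boolean covers of a restriction (Theorem 6);
- a deletion–restriction long exact sequence (Theorem 7);
- an induction on rank for Boolean arrangements, a separate calculation for three lines in a plane, and a second induction on the number of hyperplanes (Theorem 8).

An Euler characteristic then gives the dimensions.

### What is new

The new contribution is the proof of the diagonal vanishing in §3. It replaces everything in the list above by one change of variables, the exactness of the Koszul complex, and a count of degrees. It treats all $j$ at once and never passes to a smaller arrangement. It also explains the diagonal, by identifying its direct sum with the ordinary top homology of the lattice (§5).

The reduction in §2 is a known statement, which we prove directly with one double complex. The Euler characteristic step in §4 is as in [5]. No result of [4] or [5] is assumed.

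The cochain complex in §3 is the one studied by Dancso–Licata [3] and Saito–Yamagata [10]. For graphs, such complexes are written as quotient algebras by Baranovsky–Sazdanović [1], following Bendersky–Gitler [2]. Adding a term to a cube differential to simplify its homology is familiar from Lee [7]. The point here is that the deformed complex is *isomorphic* to the original one.

## 2. From chains of flats to sets of hyperplanes

For a sheaf $G$ and $i\ge 0$, put
$$C_i(G)=\bigoplus_{S\subseteq[n],\ |S|=i}G(V_S).$$
The differential is the sum, over $a\in S$, of the structure maps $G(V_S)\to G(V_{S\setminus a})$ with signs $(-1)^{|\{b\in S\,:\,b<a\}|}$. Write $h_i(G)=\dim H_i(C(G))$.

The following lemma is a form of the nerve theorem; compare [9, Chapter 1] and [5, §3].

**Lemma 1.** *For every sheaf $G$,*
$$H_i(P;G)\cong H_{i+1}(C(G))\quad(i\ge1),\qquad \dim H_0(P;G)=\dim G(V)+h_1(G)-h_0(G).$$

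*Proof.* For $p,q\ge0$ let $D_{p,q}=\bigoplus G(X_0)$, summed over all pairs consisting of a set $S$ of size $q+1$ and a chain of flats
$$X_0\subsetneq\dots\subsetneq X_p\subseteq V_S.$$
Omitting a flat and omitting an element of $S$, with the signs above, give two commuting differentials.

Fix the chain. Then $S$ ranges over the nonempty subsets of the nonempty set $\{a:X_p\subseteq H_a\}$. This gives the chain complex of a simplex with coefficients in $G(X_0)$, which is exact when augmented by $G(X_0)$.

Fix $S$ instead. We get the complex of chains of flats contained in $V_S$. Augment it by $G(V_S)$, placed on the empty chain in degree $p=-1$. The result is again exact. A contracting homotopy appends $V_S$ to a chain with sign $(-1)^{p+1}$, and kills chains that already end in $V_S$.

An augmentation of a bounded double complex that makes all rows, or all columns, exact induces an isomorphism on total homology [11, Lemma 2.7.3]. Hence $T(G)$ has the same homology as
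$$\cdots\to C_3(G)\to C_2(G)\to C_1(G),$$
with $C_1(G)$ in degree $0$. This proves the first claim. It also shows that $H_0(P;G)$ is the cokernel of $C_2(G)\to C_1(G)$, whose dimension is
$$h_1(G)+\operatorname{rank}\big(C_1(G)\to C_0(G)\big)=h_1(G)+\dim G(V)-h_0(G).\qquad\square$$

## 3. The change of variables

**Proposition 2.** *For an essential arrangement with $\dim V=r$, we have $h_i(\Lambda^jF)=0$ unless $i+j=r$.*

*Proof.* Extending scalars does not change these dimensions, so assume that $k$ is infinite. By avoiding finitely many proper subspaces of $V^*$, choose a linear form $\ell$ whose restriction to every nonzero flat is nonzero. Since the $\alpha_a$ span $V^*$, we can write $\ell=\sum_a c_a\alpha_a$.

**Step 1: one algebra for all $j$.** Take new symbols $e_1,\dots,e_n$ and form the graded algebra
$$R=\Lambda\big(ke_1\oplus\dots\oplus ke_n\oplus V^*\big)\big/(e_1\alpha_1,\dots,e_n\alpha_n),$$
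with all generators in degree one. Every $w\in R^1$ has square zero, so left multiplication by $w$ makes $R$ a cochain complex $(R,w)$.

Let $e_S$ be the product of the $e_a$, $a\in S$, in increasing order. The ideal of relations is the direct sum over $S$ of the spaces $e_S\sum_{a\in S}\alpha_a\Lambda(V^*)$. Since $V^*/\langle\alpha_a:a\in S\rangle=V_S^*$, it follows that
$$R=\bigoplus_{S\subseteq[n]}e_S\,\Lambda(V_S^*).$$
Multiplication by $e=e_1+\dots+e_n$ is given by
$$e_S\,\omega\longmapsto\sum_{a\notin S}(-1)^{|\{b\in S\,:\,b<a\}|}\;e_{S\cup a}\;\omega|_{V_{S\cup a}}.$$
Under the natural identification $\Lambda^j(V_S^*)=(\Lambda^jV_S)^*$, this is the transpose of the differential of $C(\Lambda^jF)$. Therefore
$$\dim H^m(R,e)=\sum_{i+j=m}h_i(\Lambda^jF),$$
and we must show that $H^m(R,e)=0$ for $m\ne r$.

**Step 2: the substitution.** Consider the automorphism of the exterior algebra that fixes $V^*$ pointwise and sends
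$$e_a\longmapsto e_a+c_a\alpha_a .$$
It fixes each relation $e_a\alpha_a$, because $\alpha_a^2=0$. So it induces a graded automorphism of $R$, which sends $e$ to $e+\ell$. Thus
$$(R,e)\cong(R,e+\ell).$$

**Step 3: the nonzero flats cancel.** Let $N\subseteq R$ be the span of the $e_S$ with $V_S=0$. Then $eN\subseteq N$ and $\ell N=0$, so $(N,e)$ is a subcomplex of $(R,e+\ell)$. The quotient is
$$R/N=\bigoplus_{V_S\neq0}e_S\,\Lambda(V_S^*).$$
It has a finite filtration by the subcomplexes where $|S|\ge p$. On each successive quotient $e$ acts as zero. What remains is, up to sign, multiplication by $\ell|_{V_S}$ on each summand $\Lambda(V_S^*)$.

Each of these Koszul complexes is exact: there is $v\in V_S$ with $\ell(v)=1$, and interior product with $v$ is a contracting homotopy. Hence $R/N$ is exact, and
$$H^m(R,e)\cong H^m(R,e+\ell)\cong H^m(N,e).\tag{1}$$

**Step 4: counting degrees.** This step is Folkman's argument [6]. Fewer than $r$ hyperplanes cannot intersect in $0$, so $N^m=0$ for $m<r$.

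Now let $m>r$. The complex $(N,e)$ is the dual of $C(\delta)$, where $\delta$ is the sheaf with value $k$ at the zero flat and value $0$ elsewhere. Since $m\geq2$, Lemma 1 shows that $H^m(N,e)$ is dual to $H_{m-1}(P;\delta)$. But $T_{m-1}(\delta)=0$, because a strict chain of proper subspaces of $V$ has at most $r$ members.

So $H^m(N,e)=0$ for $m\neq r$, and (1) finishes the proof. $\square$

## 4. Proof of the theorem

We use Whitney's formula
$$\chi(t)=\sum_{S\subseteq[n]}(-1)^{|S|}\,t^{\dim V_S}.$$
To verify it, put $\nu(X)=\sum_{S:\,V_S=X}(-1)^{|S|}$. Then $\sum_{Y\supseteq X}\nu(Y)$ is the sum of $(-1)^{|S|}$ over all subsets of $\{a:X\subseteq H_a\}$. This is $1$ if $X=V$ and $0$ otherwise, so $\nu(X)=\mu(V,X)$.

Consequently the Euler characteristic of $C(\Lambda^jF)$ is
$$\sum_S(-1)^{|S|}\binom{\dim V_S}{j}=\frac{\chi^{(j)}(1)}{j!}.$$
Put $b_j=(-1)^{r-j}\chi^{(j)}(1)/j!$. Proposition 2 gives
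$$h_i(\Lambda^jF)=\begin{cases}b_j&\text{if } i+j=r,\\ 0&\text{otherwise.}\end{cases}\tag{2}$$
Here $b_0=0$, since $\chi(1)=\sum_S(-1)^{|S|}=0$, and $b_r=1$, since $\chi$ is monic of degree $r$. Formula (2) is [5, Theorem 8].

Now apply Lemma 1. For $i\ge1$ we have $\dim H_i(P;\Lambda^jF)=h_{i+1}(\Lambda^jF)$. This is zero unless $i+j=r-1$, in which case it is $b_j=(-1)^{i+1}\chi^{(j)}(1)/j!$. The endpoint $i=r-1$ contributes $b_0=0$.

For $i=0$ the dimension is
$$\binom rj+h_1(\Lambda^jF)-h_0(\Lambda^jF).$$
This equals $\binom rj$ for $j<r-1$, equals $\binom rj-\chi^{(j)}(1)/j!$ for $j=r-1$, and is $0$ for $j\ge r$. The theorem is proved. $\square$

## 5. Complements

### Non-essential arrangements

These are treated in [5] over subfields of $\mathbb C$, using an orthogonal complement. The same splitting works with any complement, and hence over any field.

Let $U=V_{[n]}$, choose $W$ with $V=U\oplus W$, and put $r=\dim W=\operatorname{rk}L$. The hyperplanes $H_a\cap W$ form an essential arrangement in $W$. Let $F'$ be its natural sheaf and $b'_t$ its numbers from §4, with $b'_t=0$ for $t<0$. Every flat splits as $X=U\oplus(X\cap W)$, compatibly with inclusions. Therefore
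$$C(\Lambda^jF)\cong\bigoplus_{s+t=j}\Lambda^sU\otimes C(\Lambda^tF').$$
Reading binomial coefficients as zero outside their usual range, (2) gives
$$h_i(\Lambda^jF)=\binom{\dim U}{i+j-r}\,b'_{r-i}.$$
Lemma 1, which did not assume that the arrangement is essential, now gives
$$\dim H_i(P;\Lambda^jF)=\binom{\dim U}{i+j+1-r}\,b'_{r-i-1}\qquad(i\ge1),$$
$$\dim H_0(P;\Lambda^jF)=\binom{\dim V}{j}+\binom{\dim U}{j+1-r}\,b'_{r-1}-\binom{\dim U}{j-r}.$$
These are Theorems 10 and 11 of [5], without the restriction on the field. (In the case $i=0$, $j=r-1$ of Theorem 11, the polynomial printed as $\chi_L$ should be that of the essentialisation, as in the other cases.)

### What the diagonal is

Suppose that the arrangement is essential, $r\ge2$ and $k$ is infinite. Let $\bar L=L\setminus\{V,0\}$. The complex $T(\delta)$ has as a basis the chains beginning at the zero flat. Removing that flat identifies $H_p(P;\delta)$ with the reduced homology $\widetilde H_{p-1}(\bar L;k)$ of the order complex of $\bar L$. Dualising (1) and applying Lemma 1 gives an isomorphism, depending on the forms $c_a\alpha_a$,
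$$\bigoplus_{i+j=r}H_i\big(C(\Lambda^jF)\big)\;\cong\;\widetilde H_{r-2}(\bar L;k).$$
So the groups in (2) are the pieces of a grading on Folkman's homology group of the lattice.
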